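# THE SHAPE PARAMETERS OF THE WISHART DISTRIBUTIONS FOR DECOMPOSABLE GRAPHS

Claude

*Autonomous unpublished manuscript*

Letac and Massam [*Ann. Statist.* **35** (2007) 1278–1323] attached to a decomposable graph $G$ two families of Wishart distributions. Their shape parameters range over sets $\mathcal A$ and $\mathcal B$ defined by an eigenvalue property. They exhibited subsets of $\mathcal A$ and $\mathcal B$ and conjectured that these exhaust the two sets when $G$ is not homogeneous. The conjecture is known to fail for some graphs and, for $\mathcal A$, to hold for paths.

We determine $\mathcal A$ and $\mathcal B$ for every decomposable graph. Each is a finite union of explicit relatively open polyhedra, indexed by the perfect orientations of $G$. This follows from a classification of all products of real powers of principal minors having the eigenvalue property. We obtain the dimension of the two sets, and we show that the conjectured equalities hold if and only if no minimal separator of $G$ contains another. In particular, they hold for trees.

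**1. Introduction.** The purpose of this paper is to find all the shape parameters of the Type I and Type II Wishart distributions of Letac and Massam [9], with no restriction on the decomposable graph.

We begin with the notation. Let $G$ be a connected decomposable graph with vertex set $V$. Let $\mathcal C$ be the set of its $k$ cliques, $\mathcal S$ the set of its $k'$ distinct minimal separators, and $\nu(S)$ the multiplicity of $S\in\mathcal S$. Standard facts about such graphs can be found in [3] and [8].

The cone $P_G$ consists of the positive definite matrices that vanish at the missing edges. The cone $Q_G$ consists of the incomplete symmetric matrices $x$, specified on the diagonal and the edges, such that $x_C$ is positive definite for all $C\in\mathcal C$. Each $x\in Q_G$ has a unique completion $\hat x$ with $\hat x^{-1}\in P_G$, and we denote by $\varphi:P_G\to Q_G$ the inverse of the bijection $x\mapsto\hat x^{-1}$. The two cones are dual for the pairing $\langle x,y\rangle=\operatorname{tr}(\hat xy)$ ([9], Section 2.1).

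Writing $|x_A|$ for $\det x_A$, put

$$H_G(\alpha,\beta;x)=\frac{\prod_{C\in\mathcal C}|x_C|^{\alpha(C)}}{\prod_{S\in\mathcal S}|x_S|^{\nu(S)\beta(S)}},\qquad h(x)=\frac{\prod_{C\in\mathcal C}|x_C|^{-(|C|+1)/2}}{\prod_{S\in\mathcal S}|x_S|^{-\nu(S)(|S|+1)/2}}.$$

The sets $\mathcal A$ and $\mathcal B$ consist of the $(\alpha,\beta)\in\mathbb R^{k+k'}$ for which there is a finite constant $\Gamma_{\rm I}$, respectively $\Gamma_{\rm II}$, such that

$$\int_{Q_G}e^{-\langle x,y\rangle}H_G(\alpha,\beta;x)\,h(x)\,dx=\Gamma_{\rm I}\,H_G(\alpha,\beta;\varphi(y)),\qquad y\in P_G,\tag{1.1}$$

$$\int_{P_G}e^{-\langle x,y\rangle}\frac{H_G(\alpha,\beta;\varphi(y))}{h(\varphi(y))}\,dy=\Gamma_{\rm II}\,H_G(\alpha,\beta;x),\qquad x\in Q_G.\tag{1.2}$$

The normalized integrands are the Type I and Type II Wishart densities. They include the hyper Wishart of Dawid and Lauritzen [4] and the $G$-Wishart of Roverato [11].

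Letac and Massam found $\mathcal A$ and $\mathcal B$ for homogeneous graphs, that is, those with no induced path on four vertices. They also treated that path and indicated an extension to double stars. For general $G$, their Theorems 3.3 and 3.4 give $(k+1)$-dimensional subsets $A_P\subseteq\mathcal A$ and $B_P\subseteq\mathcal B$ for each perfect order $P$ of the cliques. They conjectured that $\mathcal A=\bigcup A_P$ and $\mathcal B=\bigcup B_P$ for nonhomogeneous graphs.

Andersson and Klein [1] then built Riesz distributions on $Q_G$ from orientations of $G$. Ben-David and Rajaratnam [2] used these, together with Wishart distributions for directed acyclic graphs, to find further parameters and so to give counterexamples to both halves of the conjecture. Graczyk, Ishi and Mamane [6] studied both cones for paths, and with Ochiai [7] they proved the conjecture for $\mathcal A$ on paths. To our knowledge, neither set has been determined for other graphs.

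We prove that the construction by orientations yields all the parameters. That it yields admissible parameters is essentially contained in [1] and [2], and the converse is what is new here. The proof does not evaluate the integrals. It degenerates a solution of (1.1) or (1.2) along the automorphisms of $Q_G$ attached to a simplicial vertex, and deduces that some vertex can be integrated out.

Section 2 introduces power functions and the recursion over simplicial vertices. Section 3 contains the main results, Theorems 3.1 and 3.2. In Section 4 we compute the dimension of $\mathcal A$ and $\mathcal B$, identify the graphs for which the conjecture is true, and extend the conjugacy and Markov properties of [9] to the whole of $\mathcal B$. The longer proofs are in the Appendix.

## 2. Preliminaries.

2.1. *Power functions and perfect orientations.* We write $A+v$ and $A-v$ for $A\cup\{v\}$ and $A\setminus\{v\}$, and $M[u]$ for $u^\top Mu$. We set $|x_\emptyset|=1$ and $x_{v\cdot B}=|x_{B+v}|/|x_B|$. For $B\subseteq N$, the Schur complement of $x_B$ in $x_N$ is denoted by $x_{N\cdot B}$.

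A *power function* on $Q_G$ is a product

$$H(x)=\prod_A|x_A|^{m(A)}$$

over all nonempty complete sets $A$, with real exponents. The minors are distinct irreducible polynomials, so $H$ determines $m$. We put

$$\lambda(A)=\sum_{A'\supseteq A}m(A').$$

By Möbius inversion, $\lambda$ determines $m$. We write $m_H$ and $\lambda_H$ when $H$ has to be named, and we abbreviate $\lambda(\{v\})$ and $\lambda(\{v,w\})$ to $\lambda(v)$ and $\lambda(vw)$.

An orientation $D$ of the edges of $G$ is *perfect* if it is acyclic and the set $pa(v)$ of parents of each vertex is complete. We write $ch(v)$ for the set of children of $v$, and call $fa(v)=pa(v)+v$ the *family* of $v$. Every complete set $A$ is totally ordered by $D$, and $\ell(A)$ denotes its last vertex. Recall that any complete set, listed in any order, is the beginning of a numbering of $V$ that induces a perfect orientation.

DEFINITION 2.1. A power function $H$ is *adapted* to the perfect orientation $D$ if $H(x)=\prod_{v\in V}x_{v\cdot pa(v)}^{s_v}$ for some real numbers $s_v$.

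The function $\lambda$ of $x_{v\cdot B}$ is the indicator of the condition $v\in A\subseteq B+v$. For $B=pa(v)$ this condition says that $v=\ell(A)$. Hence $H$ is adapted to $D$ if and only if

$$\lambda(A)=\lambda(\ell(A))\quad\text{for all complete }A,\tag{2.1}$$

and then $s_v=\lambda(v)$.

For $A$ complete, let $\omega(A)$ be the number of vertices in the union of the cliques containing $A$.

LEMMA 2.1.

1. *If $U$ is complete, then $\sum_{C\supseteq U}1-\sum_{S\supseteq U}\nu(S)=1$ and $\lambda_h(U)=-(\omega(U)+1)/2$.*
2. *If $U$ is connected and $W$ is the set of vertices outside $U$ with a neighbor in $U$, then $\sum_{A\cap U\ne\emptyset}m_h(A)=-(|U|+|W|+1)/2$.*

2.2. *Two integral operators.* For $f\ge0$ on $Q_G$ and $\sigma\in Q_G$, define

$$T_{\rm I}f(\sigma)=\int_{Q_G}e^{-\langle x,\hat\sigma^{-1}\rangle}f(x)h(x)\,dx,\qquad T_{\rm II}f(\sigma)=\frac1{h(\sigma)}\int_{P_G}e^{-\langle\sigma,y\rangle}f(\varphi(y))\,dy.$$

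The letter $T$ stands for either operator. An *eigenfunction* of $T$ is a positive continuous $f$ such that $Tf=\gamma f$ for a finite constant $\gamma=\gamma(f)$. Thus $(\alpha,\beta)\in\mathcal A$ means that $H_G(\alpha,\beta;\cdot)$ is an eigenfunction of $T_{\rm I}$, and $(\alpha,\beta)\in\mathcal B$ means that $H_G(\alpha,\beta;\cdot)/h$ is an eigenfunction of $T_{\rm II}$.

Let $v$ be *simplicial*, which means that its set $N$ of neighbors is complete, and put $n=|N|$. The graph $G'=G-v$ is again connected and decomposable, or empty. Objects attached to $G'$ carry a prime. We identify $x\in Q_G$ with

$$(x',u,t)\in Q_{G'}\times\mathbb R^N\times(0,\infty),\qquad u=x_N^{-1}x_{N,v},\quad t=x_{v\cdot N},$$

and likewise $\sigma$ with $(\sigma',b,\tau)$. For $B\subseteq N$ we have

$$x_{v\cdot B}=t+x_{N\cdot B}[u],\tag{2.2}$$

where the quadratic form acts on the coordinates of $u$ in $N\setminus B$. The following recursion is the familiar one; for paths it appears in [6].

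LEMMA 2.2. *We have $Tf(\sigma)=T'\Phi(\sigma')$, where, for $T_{\rm I}$,*

$$\Phi(x')=|x_N|^{1/2}\int_0^\infty\!\!\int_{\mathbb R^N}f(x',u,t)\,e^{-(t+x_N[u-b])/\tau}\,t^{-1-n/2}\,du\,dt,\tag{2.3}$$

*and, for $T_{\rm II}$,*

$$\Phi(x')=\pi^{n/2}\tau^{1+n/2}\int_0^\infty c^{n/2}e^{-c\tau}\,\mathrm Ef(x',b+Z/\sqrt c,1/c)\,dc.\tag{2.4}$$

*Here $Z$ has density proportional to $e^{-\sigma_N[z]}$ on $\mathbb R^N$.*

In particular, $T$ commutes with the translations of $u$. Moreover,

$$T\big(K(x')t^p\big)(\sigma)=\kappa(p,n)\,\tau^p\,T'K(\sigma'),\tag{2.5}$$

where

$$\kappa_{\rm I}(p,n)=\pi^{n/2}\Gamma(p-n/2),\qquad\kappa_{\rm II}(p,n)=\pi^{n/2}\Gamma(1+n/2-p),$$

and $\kappa=+\infty$ when the argument of $\Gamma$ is not positive. A sink of a perfect orientation is simplicial. Removing sinks one after the other therefore gives, for $H$ adapted to $D$,

$$TH=H\prod_{v\in V}\kappa\big(\lambda(v),|pa(v)|\big).\tag{2.6}$$

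## 3. The sets $\mathcal A$ and $\mathcal B$.

3.1. *Main results.* Our first theorem allows an exponent on every complete set, and not only on the cliques and separators. The induction requires this generality.

THEOREM 3.1. *Let $G$ be a connected decomposable graph and $H$ a power function on $Q_G$.*

1. *$H$ is an eigenfunction of $T_{\rm I}$ if and only if it is adapted to a perfect orientation such that $\lambda(v)>|pa(v)|/2$ for all $v$.*
2. *$H$ is an eigenfunction of $T_{\rm II}$ if and only if it is adapted to a perfect orientation such that $\lambda(v)<1+|pa(v)|/2$ for all $v$.*

To express this in terms of $(\alpha,\beta)$, put

$$\rho(A)=\sum_{C\supseteq A}\alpha(C)-\sum_{S\supseteq A}\nu(S)\beta(S).$$

For a perfect orientation $D$ and $S\in\mathcal S$, let $S^D=fa(\ell(S))$. This is a complete set containing $S$. Let $k_D$ be the number of separators with $S^D=S$.

We define $\mathcal A_D$ as the set of $(\alpha,\beta)$ such that

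$$\rho(S)=\rho(S^D)\quad(S\in\mathcal S),\qquad\rho(v)>\tfrac12|pa(v)|\quad(v\in V),$$

and $\mathcal B_D$ as the set of $(\alpha,\beta)$ such that

$$\rho(S)+\tfrac12\omega(S)=\rho(S^D)+\tfrac12\omega(S^D)\quad(S\in\mathcal S),\qquad\rho(v)<-\tfrac12|ch(v)|\quad(v\in V).$$

THEOREM 3.2. *For every connected decomposable graph,*

$$\mathcal A=\bigcup_D\mathcal A_D,\qquad\mathcal B=\bigcup_D\mathcal B_D,$$

*where $D$ runs over the perfect orientations. Each of $\mathcal A_D$ and $\mathcal B_D$ is a nonempty open subset of an affine space of dimension $k+k_D$. If $e$ is the number of edges, then on $\mathcal A_D$ and $\mathcal B_D$ respectively,*

$$\Gamma_{\rm I}=\pi^{e/2}\prod_v\Gamma\big(\rho(v)-\tfrac12|pa(v)|\big),\qquad\Gamma_{\rm II}=\pi^{e/2}\prod_v\Gamma\big(-\rho(v)-\tfrac12|ch(v)|\big).$$

EXAMPLE. Let $G$ be a tree. Its cliques are the edges, and its separators are the internal vertices, with $\nu(v)=\deg v-1$. A perfect orientation points away from a root $o$. So $(\alpha,\beta)\in\mathcal A$ if and only if $\alpha>1/2$ on every edge and, for some $o$, we have $\rho(o)>0$ and

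$$\sum_{w\in ch(v)}\alpha(vw)=\nu(v)\beta(v)\quad\text{for all internal }v\ne o.$$

For $\mathcal B$ the conditions are $\alpha<0$, $\rho(o)<-\frac12\deg o$, and the same equations with $\alpha(vw)+\frac12$ in place of $\alpha(vw)$.

3.2. *Degenerations of eigenfunctions.* The proof of Theorem 3.1 rests on passing to the limit in the equation $Tf=\gamma f$. Mass could a priori escape to the boundary of the cone. The first proposition shows that it does not.

PROPOSITION 3.1. *Let $f_i$ be eigenfunctions of $T$ with a common eigenvalue $\gamma$. If they converge locally uniformly on $Q_G$ to a power function $H$, then $TH=\gamma H$.*

On the exponents, the next operation acts like the shifting of Erdős, Ko and Rado [5].

COROLLARY 3.1. *Let $v$ be simplicial and let $j$ be a neighbor of $v$. In a power function $H$, replace each minor $|x_A|$ with $v\in A$ and $j\notin A$ by $|x_{A-v+j}|$. If $H$ is an eigenfunction, then so is the resulting function, with the same eigenvalue.*

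PROOF. Write $H=K(x')\prod_{B\subseteq N}x_{v\cdot B}^{m(B+v)}$ and add $R$ to the coordinate $u_j$. The result is an eigenfunction with the same eigenvalue. By (2.2), $x_{v\cdot B}$ is unchanged if $j\in B$. If $j\notin B$, it is equivalent to $R^2x_{j\cdot B}$ as $R\to\infty$, locally uniformly. Divide by the appropriate power of $R$ and apply Proposition 3.1. □

We also need to compare the orientations of two adapted functions.

LEMMA 3.1. *Let $B+j$ be complete, with $j\notin B$, and let $a\ne0$. Suppose that each of $K$ and $Kx_{j\cdot B}^a$ is adapted to some perfect orientation. Then both are adapted to one perfect orientation in which $pa(j)=B$.*

These tools settle the case where $v$ occurs in only two minors.

PROPOSITION 3.2. *Let $v$ be simplicial, let $B\subsetneq N$ and $a\neq0$, and assume Theorem 3.1 for $G'$. Let $K$ be a power function on $Q_{G'}$ such that*

$$H(x)=K(x')\,x_{v\cdot N}^{\,p}\,x_{v\cdot B}^{\,a}$$

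*is an eigenfunction of $T$. Then, for each $j\in N\setminus B$, we have $\lambda_K(j)=p$, and $K$ is adapted to a perfect orientation of $G'$ in which $pa(j)=B$.*

3.3. *Proof of Theorem 3.1.* By (2.6), it suffices to show that a power function $H$ which is an eigenfunction is adapted to some perfect orientation. We use induction on $|V|$. The case $|V|=1$ is trivial.

Call a vertex $v$ *removable* for $H$ if it is simplicial and $m(A)=0$ for every $A\ni v$ other than the clique $N+v$. Equivalently, $v$ is simplicial and $\lambda(A)=\lambda(v)$ for all complete $A\ni v$. By (2.1), a sink of an orientation to which $H$ is adapted is removable.

If $v$ is removable, then $H=K(x')t^p$, and $K$ is an eigenfunction of $T'$ by (2.5). By induction $K$ is adapted to an orientation of $G'$, and we add $v$ as a sink. So we assume that $H$ has no removable vertex and derive a contradiction.

*Step 1.* Let $v$ be simplicial and let $C=N+v$. Let $A=B+v$ be maximal among the proper subsets of $C$ that contain $v$ and have a nonzero exponent. List $B$ in any order and apply Corollary 3.1 to $v$ and to each element of $B$ in turn. A set $A'\ni v$ not containing $B$ thereby passes its exponent to $A'-v+i$, where $i$ is the first element of $B$ missing from $A'$. Call the resulting eigenfunction $H^*$ and its exponents $m^*$. We claim that

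$$\text{every }j\in C\setminus A\text{ is simplicial, and }m^*(A')=0\text{ whenever }j\in A'\ne C.\tag{3.1}$$

By the maximality of $A$,

$$H^*=K(x')\,x_{v\cdot N}^{\,p}\,x_{v\cdot B}^{\,a},\qquad p=m(C),\quad a=m(A)\ne0,$$

so Proposition 3.2 applies. The exponents of $K$ and $H$ agree on all sets not contained in $C$. A vertex outside $N$ that is removable for $K$ would thus be removable for $H$. Hence all vertices removable for $K$ lie in $N$.

Take one of the orientations given by Proposition 3.2, and let $z$ be a sink. Then $z$ is removable for $K$, so $z\in N$. The vertices of $B$ are not sinks, so $z\in N\setminus B$. Let $C'\supseteq N$ be the clique of $G'$ formed by $z$ and its neighbors.

Now use Proposition 3.2 again to choose an orientation, to which $K$ is adapted, with $pa(z)=B$. Every $w\in C'\setminus B$ other than $z$ is a child of $z$. Since $z$ is removable,

$$\lambda_K(w)=\lambda_K(zw)=\lambda_K(z)=p.$$

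No $w\in C'\setminus B$ has a parent outside $C'$. This is clear for $w=z$. For any other $w$, a parent of $w$ is equal or adjacent to the parent $z$.

No $w\in C'\setminus B$ has a child outside $C'$ either. Otherwise, follow the arrows from that child to a sink. The sink lies in $N$, so the path re-enters $C'$. It does so at a descendant of $z$, hence at a vertex of $C'\setminus B$, which then has a parent outside $C'$.

So each $w\in C'\setminus B$ is simplicial in $G'$, with clique $C'$. The last vertex of a complete set containing $w$ lies in $C'\setminus B$, so $\lambda_K=p$ on all such sets. All of $C'\setminus B$ is therefore removable for $K$, which forces $C'=N$. It follows that each $j\in N\setminus B$ is simplicial in $G$, that $m_K(N)=p$, and that $m_K$ vanishes on the other sets containing $j$. Since

$$H^*=K\,\big(|x_C|/|x_N|\big)^p\big(|x_A|/|x_B|\big)^a,$$

this proves (3.1).

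*Step 2.* Let $C$ be a clique whose set $V_0$ of simplicial vertices is not empty. Let $\mathcal M$ be the collection of proper subsets of $C$ that meet $V_0$ and have a nonzero exponent. As no vertex is removable, every vertex of $V_0$ lies in a member of $\mathcal M$. Step 1 applies to any maximal member of $\mathcal M$ and any of its vertices in $V_0$. In particular, the complement in $C$ of a maximal member is contained in $V_0$.

Choose $A\in\mathcal M$ of largest cardinality, then $j\in C\setminus A$, and then a maximal member $A'$ of $\mathcal M$ containing $j$. There exists $v\in A\setminus A'$, and $v\in V_0$. Put $B=A-v$.

Suppose that $B\not\subseteq A'$, and list $B$ starting with an element outside $A'$. A set that passes its exponent to $A'$ has the form $A'-i+v$ with $i\in B\cap A'$. But $i$ is not the first element of $B$ missing from that set. So $m^*(A')=m(A')\ne0$, contrary to (3.1). Hence $B\subseteq A'$, and $A'=B+j$ by cardinality.

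Put $Y=A+j$ and $\Sigma=\sum_{l\in Y}m(Y-l)$. At least two terms of this sum are nonzero, namely $m(A)$ and $m(A')$. Let $m(Y-i)$ be any nonzero term. The set $Y-i$ contains $v$ or $j$, so it is a member of $\mathcal M$ of largest cardinality. Apply Step 1 to it, with a vertex $v'\in(Y-i)\cap V_0$. The sets passing their exponent to $Y-v'$ are exactly the $Y-l$ with $l\ne i,v'$. Since $i\in Y-v'$, (3.1) gives

$$0=m^*(Y-v')=\Sigma-m(Y-i).$$

Thus every nonzero term of $\Sigma$ equals $\Sigma$. This is impossible with two or more nonzero terms. □

REMARK. Membership in $\mathcal A$ or $\mathcal B$ can be tested without listing the orientations. Delete removable vertices in any order, by means of (2.5). The function is an eigenfunction exactly when this exhausts $V$ and all the constants $\kappa$ are finite.

## 4. Consequences.

4.1. *The dimension and the conjecture of Letac and Massam.*

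COROLLARY 4.1. *The sets $\mathcal A$ and $\mathcal B$ both have dimension $k+\max_Dk_D$. This equals $k+k'$ if and only if $G$ is homogeneous.*

Let $G$ be noncomplete, and let $P=(C_1,\dots,C_k)$ be a perfect order with separators $S_2,\dots,S_k$. The set $A_P$ of [9] consists of the $(\alpha,\beta)$ for which the integral in (1.1) converges and

$$\sum_{j:\,S_j=S}\alpha(C_j)=\nu(S)\beta(S)\quad\text{for all }S\ne S_2.\tag{4.1}$$

The set $B_P$ is described in the same way by (1.2), with $\alpha$ and $\beta$ replaced in (4.1) by

$$\tilde\alpha(C)=\alpha(C)+\tfrac12(|C|+1),\qquad\tilde\beta(S)=\beta(S)+\tfrac12(|S|+1).$$

The convergence conditions are written out in Appendix A.3.

THEOREM 4.1. *For a noncomplete connected decomposable graph, the following are equivalent:*

1. *$\mathcal A=\bigcup_PA_P$.*
2. *$\mathcal B=\bigcup_PB_P$.*
3. *No minimal separator is strictly contained in another.*

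That nested separators produce extra parameters is the mechanism behind the counterexamples of [2]. The theorem shows that it is the only obstruction.

EXAMPLE. Let the cliques be $\{1,2,3\}$, $\{1,2,4\}$, $\{1,5\}$ and $\{2,6\}$. The separators are $\{1,2\}$, $\{1\}$ and $\{2\}$. Removing the vertices $3,4,5,6$ from $H_G$ leaves $|x_{\{1,2\}}|^px_{11}^{a_1}x_{22}^{a_2}$, where

$$p=\alpha_{123}+\alpha_{124}-\beta_{12},\qquad a_1=\alpha_{15}-\beta_1,\qquad a_2=\alpha_{26}-\beta_2.$$

So $\mathcal A$ is given by

$$a_1a_2=0,\qquad\alpha_{123},\alpha_{124}>1,\qquad\alpha_{15},\alpha_{26},p>\tfrac12,\qquad p+a_1+a_2>0.$$

Its dimension is $6$, strictly between $k+1$ and $k+k'$.

4.2. *Conjugacy and Markov properties.* Corollary 4.1 and Theorem 4.4 of [9] establish conjugacy and the strong directed hyper Markov property for inverse Type II Wisharts with parameter in some $B_P$. The two facts behind these results hold throughout $\mathcal B$.

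COROLLARY 4.2. *Let $(\alpha,\beta)\in\mathcal B$. Then $(\alpha-p,\beta-p)\in\mathcal B$ for every constant $p>0$. Moreover, there is a perfect orientation for which the pairs $(X_{pa(v)}^{-1}X_{pa(v),v},\,X_{v\cdot pa(v)})$, $v\in V$, are independent whenever $X$ is inverse Type II Wishart with shape $(\alpha,\beta)$.*

PROOF. Choose $D$ with $(\alpha,\beta)\in\mathcal B_D$. By Lemma 2.1, subtracting $p$ from $\alpha$ and $\beta$ subtracts $p$ from $\rho$, which preserves $\mathcal B_D$. Next, $H_G(\alpha,\beta;\cdot)/h$ is adapted to $D$. Applying the change of variables of Lemma 2.2 to successive sinks writes the density as a product with one factor for each pair. □

**5. Open problems.** Two related questions are not settled here.

*Singular measures.* Letac and Massam also ask when the right-hand sides of (1.1) and (1.2) are Laplace transforms of positive measures of any form. Our argument uses the form of the density in the interior of the cone, and does not answer this.

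*Different exponents.* We do not know whether $TH=\gamma H_1$ can hold for two distinct power functions $H$ and $H_1$.

## APPENDIX

### A.1. Proofs of Section 2.

PROOF OF LEMMA 2.1. Take a junction tree of $G$. Its nodes are the cliques, and each $S\in\mathcal S$ labels $\nu(S)$ of its edges. The nodes and edges containing a given vertex form a subtree.

In part 1, the nodes and edges containing $U$ form an intersection of such subtrees, which is a subtree. In part 2, those meeting $U$ form a union of such subtrees, which is a subtree because $U$ is connected.

A tree has one more node than edges. Apply this to the subtree just found, and to its intersection with the subtree of each vertex. It follows that $\sum(|C|+1)-\sum(|S|+1)$, summed over its nodes and edges, is one plus the cardinality of the union of its cliques. That cardinality is $\omega(U)$ in part 1 and $|U|+|W|$ in part 2. □

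PROOF OF LEMMA 2.2. Let $e_v$ be the coordinate vector of $v$, and pad vectors and matrices with zeros. With $c=1/t$, $y=\hat x^{-1}$ and $y'=(\hat x')^{-1}$, we have

$$y=y'+c\,(e_v-u)(e_v-u)^\top.$$

Therefore

$$\langle x,\hat\sigma^{-1}\rangle=\langle x',(\hat\sigma')^{-1}\rangle+\frac{t+x_N[u-b]}{\tau},\qquad\langle\sigma,y\rangle=\langle\sigma',y'\rangle+c\,(\tau+\sigma_N[u-b]).$$

Furthermore,

$$dx=|x_N|\,dx'\,du\,dt,\qquad dy=c^n\,dy'\,du\,dc,\qquad h(x)=h'(x')\,|x_N|^{-1/2}t^{-1-n/2}.$$

The last identity holds whether or not $N$ is a clique of $G'$. Tonelli's theorem gives (2.3), and it gives (2.4) after the substitution $u=b+z/\sqrt c$. □

### A.2. Proofs of Section 3.

PROOF OF PROPOSITION 3.1. For $T_{\rm I}$, let $\Omega=Q_G$ and $\mu_i=f_ih\,dx$. For $T_{\rm II}$, let $\Omega=P_G$ and $\mu_i=(f_i\circ\varphi)\,dy$. On the dual cone, the Laplace transforms of the $\mu_i$ converge to $L=\gamma H\circ\varphi$ in the first case and to $L=\gamma Hh$ in the second.

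The $\mu_i$ are therefore locally bounded on $\overline\Omega$, and a subsequence converges vaguely to a locally finite measure $\mu$ on $\overline\Omega$. The Laplace transform of $\mu$ at a point $\theta$ of the dual cone is $L(\theta)$, because the bound at $\theta/2$ controls the tails. On $\Omega$, the measure $\mu$ has density $Hh$, respectively $H\circ\varphi$. It remains to prove that $\mu(\partial\Omega)=0$.

Let $U$ be a nonempty set of vertices, complete in Type I and connected in Type II. Let $W$ be the set of vertices outside $U$ that are adjacent to all vertices of $U$ in Type I, and to at least one in Type II. Put $\tilde\lambda(U)=\sum_{A\cap U\ne\emptyset}m(A)$.

*Step 1.* We show that the local finiteness of $\mu$ implies

$$\lambda(U)>\tfrac12(|U|-1)\quad\text{(Type I)},\qquad\tilde\lambda(U)<1+\tfrac12|W|\quad\text{(Type II)}.\tag{A.1}$$

Let $\xi^0$ be the block diagonal matrix equal to the graph Laplacian of $G_U$ on $U$ and to the identity elsewhere. The submatrix $\xi^0_F$ is positive definite unless $F\supseteq U$, and the kernel of $\xi_U^0$ is spanned by the vector of ones. Fix $o\in U$. For $\xi$ near $\xi^0$ in the linear span of $\Omega$, define $z\in\mathbb R^U$ by

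$$z_o=1,\qquad z_{U-o}=-\xi_{U-o}^{-1}\xi_{U-o,o},$$

and put $\varepsilon=\xi_U[z]$ and $\zeta_w=\xi_{w,U}\,z$ for $w\in W$.

The vector $z$ is close to the vector of ones. So we obtain local coordinates, with Jacobian close to $1$, on replacing $\xi_{oo}$ by $\varepsilon$ and, for each $w\in W$, one entry $\xi_{wi}$ by $\zeta_w$, where $i\in U$ is adjacent to $w$. For $F\supseteq U$, with $F$ complete in Type I, a change of basis gives

$$|\xi_F|=|\xi_{F-o}|\,\big(\varepsilon-\xi_{F-o}^{-1}[\zeta]\big),$$

where $\zeta$ is restricted to $F\cap W$ and padded with zeros.

For small $\eta$, consider the region where $0<\varepsilon<\eta$, $\|\zeta\|^2<\eta\varepsilon$, and the other coordinates are within $\eta$ of their values at $\xi^0$. There $|\xi_F|\asymp\varepsilon$ if $F\supseteq U$, and $|\xi_F|\asymp1$ otherwise. So the region is a bounded subset of $\Omega$, and the density of $\mu$ on it is of order $\varepsilon^s$ for some $s$.

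In Type I, Lemma 2.1 gives $s=\lambda(U)-(|U|+|W|+1)/2$. In Type II, Jacobi's identity

$$|\varphi(y)_A|=|y_{V\setminus A}|/|y|\tag{A.2}$$

gives $s=-\tilde\lambda(U)$. Integration in $\zeta$ shows that the mass of the region is finite only if $s+|W|/2>-1$. This is (A.1).

*Step 2.* Let $I$ be the identity matrix, and let $X$ have law $e^{-\langle I,\cdot\rangle}\mu/L(I)$. For a constant $M\geq6$ and for $R\ge1$, let

$$\Xi_R=\{z\in\mathbb R^U:R\le|z_i|\le MR\text{ for all }i\},\qquad J(R)=\int_{\Xi_R}\mathrm Ee^{-X_U[z]}\,dz.$$

The integrand is $L(I+zz^\top)/L(I)$. In Type I, by (A.2), it equals

$$\prod_A\left(\frac{1+\|z_{U\setminus A}\|^2}{1+\|z\|^2}\right)^{m(A)}\asymp R^{-2\lambda(U)}.$$

In Type II, by Lemma 2.1, it equals

$$\prod_A\big(1+\|z_{U\cap A}\|^2\big)^{m(A)+m_h(A)}\asymp R^{2\tilde\lambda(U)-|U|-|W|-1}.$$

The volume of $\Xi_R$ is of order $R^{|U|}$. So (A.1) gives $J(R)=o(R)$ in both cases, for every $M$.

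*Step 3.* If $X\in\partial\Omega$, there is a minimal set $U$ for which $X_U$ is singular. This set is complete in Type I and connected in Type II. By minimality, $X_U$ has a kernel vector with no zero coordinate.

Suppose that $\mu(\partial\Omega)>0$. Then there are $U$ and $M$ such that, with positive probability, $X_U$ has operator norm at most $M$ and a kernel vector $z^0$ with $2\le|z_i^0|\le M/3$ for all $i$. On this event, $\Xi_R$ contains the cylinder of radius $1$ around the segment from $Rz^0$ to $2Rz^0$, and $X_U[z]\le M$ on that cylinder. Hence $J(R)$ is at least a positive multiple of $R$. This contradicts Step 2. □

PROOF OF LEMMA 3.1. Let $K$ be adapted to $D$ and $Kx_{j\cdot B}^a$ to $D'$, with functions $\lambda$ and $\lambda'$. Then $\lambda'(A)=\lambda(A)+a$ if $j\in A\subseteq B+j$, and $\lambda'(A)=\lambda(A)$ otherwise. Put

$$\Lambda=\{i:\lambda(i)=\lambda(j)\},\qquad\Lambda'=\{i:\lambda'(i)=\lambda'(j)\},$$

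so that $\Lambda\cap\Lambda'=\{j\}$. By (2.1), an edge whose ends have different values of $\lambda$ points, in $D$, to the end whose value is that of the edge. The same holds for $\lambda'$ and $D'$.

Say that an edge $ij$ is *well oriented* if it points to $j$ when $i\in B$, and to $i$ when $i\notin B$.

Let $i\in B$. If $\lambda(ij)\ne\lambda(j)$, then also $\lambda'(ij)\neq\lambda'(j)$, and so $\lambda(ij)=\lambda(i)=\lambda'(ij)$, which is false. Hence $\lambda(ij)=\lambda(j)$ and $\lambda'(ij)=\lambda'(j)$. If instead $i\notin B$ is a neighbor of $j$, the number $\lambda(ij)=\lambda'(ij)$ cannot equal both $\lambda(j)$ and $\lambda'(j)$, so it equals $\lambda(i)$. Thus $ij$ is well oriented in $D$ if $i\notin\Lambda$, and in $D'$ if $i\notin\Lambda'$.

Let $D''$ agree with $D'$ on the edges inside $\Lambda$, and with $D$ on all other edges. Every edge at $j$ is well oriented in $D''$, so $pa(j)=B$. Note also that $D$ and $D'$ agree on the edges with exactly one end in $\Lambda$, except possibly on edges $jw$ with $w\in\Lambda'-j$.

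We check that $D''$ has no directed triangle and no vertex with two nonadjacent parents. On any triple of vertices, $D''$ coincides with $D$ or with $D'$, unless the triple is $\{i,j,w\}$ with $i\in\Lambda-j$, $w\in\Lambda'-j$ and $w$ adjacent to $j$. Consider such a triple.

It cannot contain two nonadjacent parents of its third vertex. For $j$, this is because $B$ is complete. For $w$, both edges would come from $D$. For $i$, the parents $j$ and $w$ are adjacent.

Suppose the triple is a directed triangle. Then one of $i,w$ is outside $B$, so $\lambda$ and $\lambda'$ agree on $\{i,j,w\}$. If the triangle is $i\to j\to w\to i$, its last vertex is $i$ in $D$ and $j$ in $D'$. If it is $w\to j\to i\to w$, its last vertex is $j$ in $D$ and $w$ in $D'$. In both cases (2.1) gives $\lambda(j)=\lambda'(j)$, which is false.

A shortest directed cycle has no chord, so in $G$ it would be a triangle. Hence $D''$ is perfect. The last vertices of a complete set in $D$ and in $D''$ are either equal or both in $\Lambda$. So $K$ satisfies (2.1) for $D''$. Since $pa(j)=B$, the function $Kx_{j\cdot B}^a$ is adapted to $D''$ as well. □

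PROOF OF PROPOSITION 3.2. Fix $j\in N\setminus B$. Put $l=|N\setminus B|$ and $K_1=Kx_{j\cdot B}^a$. By Corollary 3.1, $K_1t^p$ is an eigenfunction with eigenvalue $\gamma(H)$. By (2.5), $\kappa(p,n)$ is finite and $K_1$ is an eigenfunction of $T'$, whose eigenvalue $\gamma_1$ satisfies

$$\gamma(H)=\kappa(p,n)\,\gamma_1.\tag{A.3}$$

*Type I.* Take $b=0$ and $\tau=1$ in (2.3). After normalization, $t$ and $x_{N\cdot B}[u]$ are independent gamma variables with shapes $p-n/2$ and $l/2$, whatever $x'$ may be. By (2.2),

$$\Phi(x')=\kappa(p,n)\,\psi(p-|B|/2)\,K(x'),\qquad\psi(s)=\frac{\Gamma(s+a)}{\Gamma(s)},$$

and finiteness requires $p-|B|/2>\max(0,-a)$. Since $H(\sigma',0,1)=K(\sigma')$, the function $K$ is an eigenfunction of $T'$. By (A.3),

$$\gamma_1/\gamma(K)=\psi(p-|B|/2).$$

By Theorem 3.1 for $G'$ and Lemma 3.1, $K$ and $K_1$ are adapted to a common orientation with $pa(j)=B$. Formula (2.6) then gives $\gamma_1/\gamma(K)=\psi(\lambda_K(j)-|B|/2)$. As $\log\Gamma$ is strictly convex, $\psi$ is strictly monotone on $s>\max(0,-a)$. Hence $\lambda_K(j)=p$.

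*Type II.* Here $T'K$ may be infinite, so we work with $K_1/x_{j\cdot B}$ instead. Put

$$q=1+|B|/2-p-a,\qquad g=q+l/2.$$

Then $\kappa(p,n)=\pi^{n/2}\Gamma(g+a)$, and $g+a>0$. Write $M=x_{N\cdot B}$ and $\Theta=\sigma_{N\cdot B}$. Fix $\sigma'$ and define, for $u\in\mathbb R^l$,

$$F(u)=\frac{T'\big(K\,(1+M[u])^a\big)(\sigma')}{K(\sigma')}\in(0,\infty].$$

By (2.2), (2.4) and (A.3), the equation $TH=\gamma(H)H$ reads

$$\int_0^\infty c^{g-1}e^{-c\tau}\,\mathrm EF(\sqrt c\,b+Z)\,dc=\gamma_1\Gamma(g+a)\,\tau^{-g-a}(\tau+\Theta[b])^a\tag{A.4}$$

for all $\tau>0$ and $b\in\mathbb R^l$. Here $Z$ has density proportional to $e^{-\Theta[z]}$ on $\mathbb R^l$. Taking $b=0$ shows that $g>0$.

Up to a constant, the left side of (A.4) is

$$\iint c^{g-1}F(u)\,e^{-\Theta[u]}\exp\big\{-c(\tau+\Theta[b])+2\sqrt c\,b^\top\Theta u\big\}\,du\,dc.$$

This is a Laplace transform in the variables $(c,\sqrt c\,u)$, known on an open set. So (A.4) determines $F$ almost everywhere among the functions for which the integral converges absolutely.

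We now exhibit a solution. Let $f(s)=\Psi(-a,1-q-a;s)$, where $\Psi$ is Tricomi's confluent hypergeometric function. We use three standard facts ([10], Sections 13.2, 13.7 and 13.10). First, $f(s)=O(s^{-\eta})$ as $s\to0$, for every $\eta>\max(0,-q-a)$. Second, for the same $\eta$,

$$\frac1{\Gamma(\eta)}\int_0^\infty e^{-s}s^{\eta-1}f(s)\,ds=\frac{\Gamma(\eta+q+a)}{\Gamma(\eta+q)}.$$

Third,

$$f(s)=s^a\big(1+aq/s+O(s^{-2})\big),\qquad s\to\infty.\tag{A.5}$$

Since $-q-a<l/2$, the expectation $\mathrm E|f(\Theta[b+Z])|$ is bounded by a polynomial in $b$. The variable $\Theta[b+Z]$ is gamma with shape $l/2+i$, where $i$ is Poisson with mean $\Theta[b]$. Hence

$$\mathrm Ef(\Theta[b+Z])=e^{-\Theta[b]}\sum_{i\ge0}\frac{\Theta[b]^i}{i!}\,\frac{\Gamma(g+a+i)}{\Gamma(g+i)}.$$

Replace $b$ by $\sqrt c\,b$ and integrate term by term against $c^{g-1}e^{-c\tau}$. The result is

$$\sum_{i\ge0}\frac{\Theta[b]^i}{i!}\,\frac{\Gamma(g+a+i)}{(\tau+\Theta[b])^{g+i}}=\Gamma(g+a)\,\tau^{-g-a}(\tau+\Theta[b])^a.$$

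Therefore $F(u)=\gamma_1f(\Theta[u])$ for almost every $u$.

By Fubini's theorem, for almost every $u\neq0$ the identity

$$T'\big(K\,(1+M[u])^a\big)(\sigma')=\gamma_1K(\sigma')f(\Theta[u])\tag{A.6}$$

holds for almost every $\sigma'$. It then holds for all $\sigma'$, because a Laplace transform that is finite on a dense subset of an open convex set is finite and continuous there.

For almost every $u$, (A.6) is valid at all the points $iu$, $i=1,2,\dots$. For such a $u$ and for $\varepsilon=i^{-2}$, (A.5) yields

$$T'\big(K\,(\varepsilon+M[u])^a\big)(\sigma')=\gamma_1K(\sigma')\big(\Theta[u]^a+aq\,\varepsilon\,\Theta[u]^{a-1}+O(\varepsilon^2)\big).$$

Both $(\varepsilon+M[u])^a$ and

$$\frac{(\varepsilon+M[u])^a-M[u]^a}{a\varepsilon}=\int_0^1(M[u]+\varepsilon s)^{a-1}\,ds$$

are positive and monotone in $\varepsilon$, so we may let $\varepsilon\to0$ under $T'$. The first expression shows that $KM[u]^a$ is an eigenfunction with eigenvalue $\gamma_1$. The second then shows that $KM[u]^{a-1}$ is an eigenfunction with eigenvalue $q\gamma_1$; in particular, $q>0$. Let $u$ tend to the coordinate vector $e_j$ through such points. By Proposition 3.1, $K_1/x_{j\cdot B}$ is an eigenfunction with eigenvalue $q\gamma_1$.

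By Theorem 3.1 for $G'$ and Lemma 3.1, $K_1$ and $K_1/x_{j\cdot B}$ are adapted to a common orientation with $pa(j)=B$. So $K$ is adapted to it too. By (2.6), the ratio of the two eigenvalues is $1+|B|/2-\lambda_K(j)-a$. This ratio equals $q$, whence $\lambda_K(j)=p$. □

PROOF OF THEOREM 3.2. Fix $D$. We first show that a power function whose exponents are supported on $\mathcal C\cup\mathcal S$ is adapted to $D$ if and only if

$$\lambda(S)=\lambda(S^D)\quad\text{for all }S\in\mathcal S.\tag{A.7}$$

Necessity follows from (2.1), since $\ell(S^D)=\ell(S)$. For sufficiency we compare dimensions.

When $S^D\ne S$, equation (A.7) involves $m(S)$ with coefficient $1$, and otherwise only exponents of sets strictly containing $S$. These $k'-k_D$ equations are therefore independent, and their solutions form a space of dimension $k+k_D$.

By Lemma 2.1, the functions $\prod_vx_{v\cdot pa(v)}$ and $H_G(1,1;x)$ both have $\lambda\equiv1$, so they are equal. Comparing their exponents shows that every clique is a family, and that

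$$\#\{w:pa(w)=A\}=\begin{cases}1&\text{if }A\text{ is a family},\\0&\text{otherwise},\end{cases}\qquad\text{for nonempty }A\notin\mathcal C\cup\mathcal S.\tag{A.8}$$

So the exponents of $\prod_vx_{v\cdot pa(v)}^{s_v}$ are supported on $\mathcal C\cup\mathcal S$ exactly when $s_v=s_w$ whenever $fa(v)=pa(w)\notin\mathcal C\cup\mathcal S$. There are $|V|-k-k_D$ such equations. They are independent, because each expresses a different $s_v$ in terms of the value at a child of $v$. The adapted functions with this support thus also form a space of dimension $k+k_D$. This proves the equivalence.

Now $H_G(\alpha,\beta;\cdot)$ has $\lambda=\rho$. By Lemma 2.1, $H_G(\alpha,\beta;\cdot)/h$ has $\lambda=\rho+(\omega+1)/2$, and $\omega(v)=1+|pa(v)|+|ch(v)|$. Theorem 3.1 and (2.6) give the two unions and the two constants. Finally, $\mathcal A_D$ contains $\alpha=\beta=p$ for large $p$, and $\mathcal B_D$ contains the parameter for which $H_G=h$. □

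### A.3. Proofs of Section 4.

PROOF OF COROLLARY 4.1. The formula follows from Theorem 3.2. For homogeneous graphs, the dimension is $k+k'$ by Theorems 3.1 and 3.2 of [9].

Conversely, suppose that $k_D=k'$. Every separator is then a family, so by (A.8) every nonempty parent set is a family. By induction along $D$, a parent of a parent is a parent. Suppose that $v_1,v_2,v_3,v_4$ is an induced path, with $v_2\to v_3$, say. Then $v_3\to v_4$, because $D$ is perfect. So $v_2$ is adjacent to $v_4$, a contradiction. □

PROOF OF THEOREM 4.1. We first make $A_P$ and $B_P$ explicit. Under (4.1), and with the convention $S_1=S_2$,

$$H_G(\alpha,\beta;x)=|x_{S_2}|^{\theta}\prod_{j=1}^k\left(\frac{|x_{C_j}|}{|x_{S_j}|}\right)^{\alpha(C_j)},\qquad\theta=\sum_{j\ge1:\,S_j=S_2}\alpha(C_j)-\nu(S_2)\beta(S_2).$$

This function is adapted to the orientation that lists $S_2$, $C_1\setminus S_2$, $C_2\setminus S_2$, $C_3\setminus S_3$, and so on. By (2.6), the convergence conditions for $A_P$ are

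$$\alpha(C_j)>\tfrac12(|C_j|-1),\qquad\theta>\tfrac12(|S_2|-1).$$

Those for $B_P$ are $\tilde\alpha(C_j)<1+|S_j|/2$ and $\tilde\theta<1$, where $\tilde\theta$ is formed from $\tilde\alpha$ and $\tilde\beta$. These are the inequalities of [9]. (In the third condition defining $B_P$ there, $c_1-s_2+1$ should read $c_1-s_2$, in agreement with formula (3.23) of that paper and the example following it.) In particular, $A_P\subseteq\mathcal A$ and $B_P\subseteq\mathcal B$, and both have dimension $k+1$.

Suppose that $S\subsetneq S'$ are separators. Take a perfect orientation that begins with $S$ and continues with $S'\setminus S$. Both separators are then families, so $k_D\ge2$. The sets $\mathcal A$ and $\mathcal B$ have dimension at least $k+2$, and statements 1 and 2 fail.

Now assume statement 3. Join $S\in\mathcal S$ to $C\in\mathcal C$ whenever $S\subset C$. In a junction tree, the cliques containing $S$ form a subtree all of whose edges are labelled $S$. Replacing each such subtree by a star centered at $S$ shows that our bipartite graph is a tree, in which the nodes containing any given vertex of $G$ form a subtree.

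Let $(\alpha,\beta)\in\mathcal A_D$. Direct the edge between $C$ and $S$ toward $S$ if $S$ is an initial segment of $C$ for $D$, and toward $C$ otherwise. Initial segments are nested, so at most one edge leaves each clique.

If $S\to C$, then $C\cap S^D$ strictly contains $S$. This set lies in no separator, hence in only one clique. So $C$ is the unique clique containing $S^D$. It follows that at most one edge leaves $S$, and that $\rho(S^D)=\alpha(C)$. The equation $\rho(S)=\rho(S^D)$ becomes

$$\sum_{C'\to S}\alpha(C')=\nu(S)\beta(S).\tag{A.9}$$

In a directed tree where at most one edge leaves each node, all edges point toward a single node $o$. Listing the cliques by nondecreasing distance from $o$ gives a perfect order $P$. If $o$ is a separator, then $S_2=o$. For every separator $S\ne o$, the cliques $C_j$ with $S_j=S$ are exactly those that point to $S$. So (A.9) implies (4.1), and $(\alpha,\beta)\in A_P$. This proves statement 1.

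The same argument, applied to $H_G(\tilde\alpha,\tilde\beta;\cdot)=H_G(\alpha,\beta;\cdot)/h$, proves statement 2. □

## REFERENCES

[1] ANDERSSON, S. A. and KLEIN, T. (2010). On Riesz and Wishart distributions associated with decomposable undirected graphs. *J. Multivariate Anal.* **101** 789–810.

[2] BEN-DAVID, E. and RAJARATNAM, B. (2020). On the Letac–Massam conjecture and existence of high dimensional Bayes estimators for graphical models. *Electron. J. Stat.* **14** 580–604.

[3] BLAIR, J. R. S. and PEYTON, B. (1993). An introduction to chordal graphs and clique trees. In *Graph Theory and Sparse Matrix Computation* 1–29. Springer, New York.

[4] DAWID, A. P. and LAURITZEN, S. L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. *Ann. Statist.* **21** 1272–1317.

[5] ERDŐS, P., KO, C. and RADO, R. (1961). Intersection theorems for systems of finite sets. *Quart. J. Math. Oxford* **12** 313–320.

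[6] GRACZYK, P., ISHI, H. and MAMANE, S. (2017). Wishart exponential families on cones related to $A_n$ graphs. arXiv:1702.04065.

[7] GRACZYK, P., ISHI, H., MAMANE, S. and OCHIAI, H. (2017). On the Letac–Massam conjecture on cones $Q_{A_n}$. *Proc. Japan Acad. Ser. A Math. Sci.* **93** 16–21.

[8] LAURITZEN, S. L. (1996). *Graphical Models.* Oxford Univ. Press.

[9] LETAC, G. and MASSAM, H. (2007). Wishart distributions for decomposable graphs. *Ann. Statist.* **35** 1278–1323.

[10] OLVER, F. W. J., LOZIER, D. W., BOISVERT, R. F. and CLARK, C. W., eds. (2010). *NIST Handbook of Mathematical Functions.* Cambridge Univ. Press.

[11] ROVERATO, A. (2000). Cholesky decomposition of a hyper inverse Wishart matrix. *Biometrika* **87** 99–112.
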